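\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{prob}{Problem}
\newtheorem{quest}{Question}

\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathcal U}
\newcommand{\ind}{\operatorname{ind}}

\title{On $B_h$ sets that are asymptotic bases of order less than $2h$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Discrete logarithms and power sums over finite fields are applied to the Sidon basis problem of Erd\H os, S\'ark\"ozy and S\'os with $h$ summands. For every $h\geq3$ we construct a $B_h$ set that is an asymptotic basis of order $2h-1$, and we show that the order can be lowered to at most $(2-10^{-5})h$. The best previous order, due to Kiss and S\'andor, was $2h$.
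\end{abstract}

\section{Introduction}

A set $A$ of positive integers is a $B_h$ set if the sums $a_1+\cdots+a_h$ with $a_1\leq\cdots\leq a_h$ in $A$ are all different. It is an asymptotic basis of order $k$ if every large integer is a sum of $k$ of its elements. The first property makes $A$ thin and the second makes it thick, and a natural problem is to estimate
\[
 k(h)=\min\{k:\text{some $B_h$ set is an asymptotic basis of order $k$}\}.
\]
In this paper we prove that $k(h)\leq 2h-1$ for all $h\geq3$, and that $k(h)/h$ stays below a constant smaller than $2$.

Let us recall what is known. A $B_h$ set has $O(x^{1/h})$ elements up to $x$, so $k(h)\geq h$. Erd\H os, S\'ark\"ozy and S\'os \cite{ESS} asked whether a Sidon set, that is a $B_2$ set, can be an asymptotic basis of order $3$. Order $7$ was obtained by Deshouillers and Plagne \cite{DP}, order $5$ by Kiss \cite{Kiss}, and order $4$ by Kiss, Rozgonyi and S\'andor \cite{KRS} and by Cilleruelo \cite{Cil2}. Pilatte \cite{Pil} answered the question affirmatively, using an equidistribution theorem of Sawin \cite{Saw}. See Niu \cite{Niu} for a refinement.

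For general $h$, Kiss and S\'andor proved by probabilistic methods first that $k(h)\leq2h+1$ \cite{KS1} and then \cite{KS2} that
\begin{equation}\label{ks}
 k(h)\leq 2h.
\end{equation}
To our knowledge this is the best bound for every $h\geq3$, and it is the natural limit of their method. A random set with $x^\theta$ elements up to $x$ has about $x^{2h\theta-1}$ coincidences among its $h$-fold sums. Removing them is harmless when $\theta<1/(2h-1)$, but a basis of order $2h-1$ needs $\theta\geq1/(2h-1)$. The form that the question of \cite{ESS} takes for $h$ summands is therefore the following.

\begin{prob}
Is there for every $h\geq2$ a $B_h$ set that is an asymptotic basis of order $2h-1$?
\end{prob}

Building on Ruzsa's work \cite{Ruz} for $h=2$, Cilleruelo \cite{Cil1} constructed infinite $B_h$ sets with exponent $\theta=\sqrt{(h-1)^2+1}-(h-1)$. This lies between $1/(2h-1)$ and $1/(2h-2)$. His sets are thus thick enough for Problem 1, but too thin for any smaller order.

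\begin{prob}
Is $k(h)<2h-1$ for some $h$?
\end{prob}

We answer both problems affirmatively.

\section{Main results}

Both answers come from one criterion, which is proved in Section 3. It may help to know what its terms stand for. The elements of our set are indexed by primes, and a prime near $2^b$ has \emph{size} $b$. The corresponding integer has about $Rb$ binary digits. Their positions are described by a parameter $0<u\leq b$ and are divided among several channels. A prime \emph{uses} a channel at a position if its discrete logarithm is written there.

Fix $h\geq 2$ and $k\geq h+2$, and put $R=k-1/4$. A \emph{plan} consists of positive numbers $\mu_0,\ldots,\mu_d$ with sum $1$, where $d\geq0$, and of sets
\[
 \U_c(u)\subset[u,\infty)\quad(0\leq c\leq d,\ u>0),\qquad \U_0(u)=[u,\infty).
\]
We write
\[
 C_0=\mu_0R,\qquad C_c=(1-h/k)\mu_cR\quad(1\leq c\leq d).
\]
A \emph{configuration} is a pair $U,V$ of multisets of positive reals, not both empty, each with at most $h$ members. Members are counted with multiplicity. Let $\alpha$ be the largest member, and let
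\[
 \Delta=2h\alpha-\sum_{b\in U}b-\sum_{b\in V}b .
\]
Note that $\Delta$ is at least the sum of $\alpha-b$ over all members $b$. The \emph{users} of $(c,u)$ are the members that lie in $\U_c(u)$.

The configuration is \emph{$\delta$-crowded} if it has the following property. Whenever $0\leq x<y\leq\alpha$, and for some fixed $c$ all $(c,u)$ with $x<u\leq y$ have the same nonempty set of users, the largest being $b$, there are at least
\begin{equation}\label{crowd}
 \frac{C_c(y-x)-\delta\alpha}{b}
\end{equation}
such users in one of $U,V$ if $c=0$, and in each of $U,V$ if $c\geq1$.

\begin{lem}
Fix a plan and $0<\delta<1$. Suppose that for every $\delta$-crowded configuration there are $z_0,\ldots,z_d\in[0,1]$ such that every $(c,u)$ with $z_c\alpha<u\leq\alpha$ has a user, and
\begin{equation}\label{crit}
 2h-R+\sum_{c=0}^dC_cz_c-\frac{1+\mu_0}2\cdot\frac\Delta\alpha\leq1-\delta.
\end{equation}
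Then $k(h)\leq k$.
\end{lem}

The simplest plan already solves Problem 1.

\begin{thm}
For every $h\geq3$ there is a $B_h$ set that is an asymptotic basis of order $2h-1$.
\end{thm}

\begin{proof}
Take $k=2h-1$, $d=0$ and $\delta=1/12$, so that $C_0=R=2h-5/4$. Let $\lambda$ be the smallest member of a $\delta$-crowded configuration. Every member uses $(0,u)$ for $0<u\leq\lambda$. Hence \eqref{crowd} gives $h\geq R\lambda/\alpha-\delta$, and since $h\geq3$ this implies $\lambda\leq2\alpha/3$. Thus $\Delta\geq\alpha/3$. With $z_0=0$ the left side of \eqref{crit} is at most $5/4-1/3=1-\delta$.
\end{proof}

A plan in which primes leave some channels unused gives a stronger result for large $h$. Its proof is in Section 4.

\begin{thm}
For every $h\geq2$ we have $k(h)\leq(2-10^{-5})h$.
\end{thm}

This improves \eqref{ks} by a constant factor and solves Problem 2.

\begin{cor}
If $h>10^5$ then $k(h)\leq2h-2$. Moreover $2h-k(h)\to\infty$ as $h\to\infty$.
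\end{cor}

\begin{rem}
We have not optimized the constant $10^{-5}$. Our results do not determine $k(h)$ for any $h\geq3$.
\end{rem}

Two things that we cannot decide are the following.

\begin{prob}
Determine $\limsup_{h\to\infty}k(h)/h$. Is it equal to $1$?
\end{prob}

\begin{quest}
Is there a $B_3$ set that is an asymptotic basis of order $4$?
\end{quest}

\section{Proof of Lemma 1}

We shall repeatedly use Newton's identities in the following form: if $p>m$ is prime, then the first $m$ power sums of $m$ elements of $\F_p$ determine these elements up to order. By padding with zeros, the same holds for multisets of at most $m$ nonzero elements.

\begin{lem}\label{power}
Let $k\geq h+2$, let $q$ be a sufficiently large prime, and let $t_1,\ldots,t_h\in\F_q$. There are $\gg_k q$ pairwise disjoint $k$-element sets $\{x_1,\ldots,x_k\}\subset\F_q^*$ with
\[
 x_1^l+\cdots+x_k^l=t_l\qquad(l=1,\ldots,h).
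\]
\end{lem}

\begin{proof}
Over $\overline{\F}_q$, let $Y\subset\mathbb P^k$ be defined by $\sum_{m=1}^kx_m^l=t_lx_0^l$ for $l\leq h$, and let $Y_0=Y\cap\{x_0=0\}$. At a point of $Y_0$ the coordinates take more than $h$ distinct nonzero values. Otherwise Vandermonde's determinant would force the multiplicities of these values to vanish modulo $q$.

It follows that the matrix $(lx_m^{l-1})_{l,m}$ has rank $h$ on $Y_0$. So $Y_0$ is a smooth complete intersection of dimension $k-h-1\geq1$, hence connected and irreducible, and $Y$ is smooth of dimension $k-h$ along $Y_0$. Every component of $Y$ has dimension at least $k-h$ and therefore contains $Y_0$. Consequently $Y$ is irreducible.

By Lang and Weil \cite{LW}, an absolutely irreducible variety over $\F_q$ of dimension $n$ has $q^n+O(q^{n-1/2})$ rational points, the constant depending only on its degree and the ambient dimension. Our system thus has $\gg q^{k-h}$ solutions. Any $k-h$ coordinates determine the others up to order. Hence only $O(q^{k-h-1})$ solutions have two equal coordinates, and only $O(q^{k-h-1})$ contain any prescribed value. The sets can now be chosen greedily.
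\end{proof}

Let $\epsilon>0$ be sufficiently small in terms of $k$ and $\delta$, and fix an integer $L$ with $(1+\epsilon)^{-L}\leq\epsilon$. Put
\[
 \beta_j=(1+\epsilon)^j,\quad e_i=R(\beta_i-\beta_{i-1}),\quad
 I_j=\{j-L+1,\ldots,j\},\quad n_j=\sum_{i\in I_j}e_i .
\]
We call the indices $i\geq i_0$ \emph{levels}, where $i_0$ is large. For $j\geq i_0+L$ let $P_j$ be the set of primes in $(2^{\beta_j},2^{\beta_j+1}]$. These have \emph{rank} $j$ and \emph{size} $\beta_j$. By Chebyshev's estimates $|P_j|\gg2^{\beta_j}/\beta_j$. Implied constants may depend on all fixed parameters, except that those in $O(\epsilon\alpha)$ and $O(\epsilon)$ are independent of $\epsilon$. Ranks are always taken large in terms of $\epsilon$.

A \emph{pair} will mean two disjoint multisets $U,V$ of such primes, not both empty, each with at most $h$ members. Their sizes form a configuration. If $J$ is the largest rank that occurs, we call a level $i$ \emph{visible} when $i\in I_J$ and no member has rank $i-1$ or $i-2$.

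\begin{lem}\label{vectors}
Assume the hypothesis of Lemma 1, and let $D=1+dk$. There are integer boxes $\mathcal B_i=\prod_{l=1}^D[0,Q_{i,l})$ with $|\mathcal B_i|\asymp2^{e_i}$ and sides tending to infinity, sets $X_j\subset P_j$, and vectors $v_i(\pi)\in\mathcal B_i$, zero when $i$ exceeds the rank of $\pi$, with the following properties.
\begin{enumerate}
\item[(A)] Every pair with members in $\bigcup_jX_j$ has a visible level $i$ at which $\sum_{\pi\in U}v_i(\pi)\neq\sum_{\pi\in V}v_i(\pi)$.
\item[(B)] For $S\subset P_j$ put $v(S)=(\sum_{\pi\in S}v_i(\pi))_{i\in I_j}$. If $j$ is large, there is a set $\Sigma_j$ of at least $\beta_j^{-O(1)}2^{n_j}$ vectors, each of which equals $v(S)$ for at least $2^{\beta_j/(5k)}$ pairwise disjoint $k$-element sets $S\subset X_j$.
\end{enumerate}
\end{lem}

\begin{proof}
\emph{The vectors.} All random choices are uniform and independent. For a prime $\ell$, let $\ind_\ell\pi\in[0,\ell-1)$ be the discrete logarithm of $\pi$ to the least primitive root modulo $\ell$. Let $\pi$ have rank $j\geq i$. It is a \emph{user} of channel $c$ at level $i$ if $\beta_j\in\U_c(\beta_i)$.

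For channel $0$, choose a random prime $\ell_{0,i}\in(2^{\mu_0e_i},2^{\mu_0e_i+1}]$. The first coordinate of $v_i(\pi)$ is $\ind_{\ell_{0,i}}\pi$.

Each channel $c\geq1$ supplies $k$ further coordinates. Fix a prime $p=p_{c,i}$ in $(2^{\mu_ce_i/k},2^{\mu_ce_i/k+1}]$, and choose a random prime $\ell_{c,i}\in(p^{k-h}/2,p^{k-h}]$. Give $\pi$ a random integer \emph{label} $\sigma=\sigma_{c,i}(\pi)$, taken from $(0,p/2)$ if $\pi$ is a user and from $(p/2,p)$ if it is not. The first $h$ coordinates are the least nonnegative residues of $\sigma,\ldots,\sigma^h$ modulo $p$. For a user, the other $k-h$ coordinates are the digits of $\ind_{\ell_{c,i}}\pi$ in base $p$. For a nonuser, they are the residues of $\sigma^{h+1},\ldots,\sigma^k$.

We have $\log_2\ell_{c,i}=C_c(\beta_i-\beta_{i-1})+O(1)$. In particular $\ell_{c,i}<\pi$, and for fixed $c$ the primes $\ell_{c,i}$ are distinct.

\emph{Proof of (A).} Call a pair \emph{bad} if its two sums agree at all visible levels. Let $\alpha=\beta_J$ be its largest size. We have $\beta_{J-L}\leq\epsilon\alpha$, and at most $4h$ levels of $I_J$ are invisible. Hence for $0\leq x\leq y\leq\alpha$,
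\begin{equation}\label{length}
 \sum_{\substack{i\text{ visible}\\x<\beta_i\leq y}}(\beta_i-\beta_{i-1})=y-x+O(\epsilon\alpha).
\end{equation}
At a visible level $i$ of a bad pair we have:
\begin{enumerate}
\item[(i)] for $c\geq1$, the members of rank at least $i$ in $U$ and in $V$ carry the same multiset of labels;
\item[(ii)] for $c\geq0$, the products of the users in $U$ and in $V$ are congruent modulo $\ell_{c,i}$.
\end{enumerate}
Indeed, (i) follows from Newton's identities. A label shows whether its owner is a user. So $U$ and $V$ have equally many users, and the contributions of the nonusers cancel. The two sums of discrete logarithms are therefore equal, which gives (ii) for $c\geq1$. For $c=0$ it is immediate.

We claim that the configuration of a bad pair is $\delta$-crowded. Take $c,x,y,b$ as in \eqref{crowd}. If no visible level has $x<\beta_i\leq y$, then \eqref{crowd} is negative by \eqref{length}. Otherwise let $N$ be the larger of the numbers of users in $U$ and $V$; these numbers are equal if $c\geq1$. The products in (ii) are the same at all the levels concerned. They are distinct positive integers, by unique factorization, and are at most $2^{N(b+1)}$. Thus
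\[
 C_c(y-x)-O(\epsilon\alpha)\leq Nb+h,
\]
and the claim follows.

Next we bound the probability that a given pair with a $\delta$-crowded configuration is bad. Suppose that channel $c$ has a user at a visible level $i$. Then (ii) says that $\ell_{c,i}$ divides a fixed nonzero integer of absolute value at most $2^{h(\alpha+1)}$. Since $\log\ell_{c,i}\gg\alpha$, only $O(1)$ choices of $\ell_{c,i}$ do so, and the probability is
\begin{equation}\label{divide}
 \ll\alpha\,2^{-C_c(\beta_i-\beta_{i-1})}.
\end{equation}
If $w$ distinct members have rank at least $i$, then (i) forces each of their labels to be shared by at least two distinct primes. This has probability $\ll p_{c,i}^{-w/2}$. All these events are independent.

Fix the ranks and multiplicities of the members of $U$ and $V$. Let $T\leq2h\alpha-\Delta$ be the sum of the sizes of the distinct members, and put $\mu=1-\mu_0$. There are $\ll2^T$ pairs with this pattern. By \eqref{length} and \eqref{divide}, the expected number of bad ones is at most $2^{E+O(\epsilon\alpha)}$, where
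\[
 E=\Big(1-\frac{\mu R}{2k}\Big)T-\sum_{c=0}^dC_c(1-z_c)\alpha .
\]
Now $\sum_cC_c=R-\mu Rh/k$ and $R<k$, so \eqref{crit} gives
\[
 E\leq(2h-R)\alpha+\sum_{c=0}^dC_cz_c\alpha-\Big(1-\frac\mu2\Big)\Delta\leq(1-\delta)\alpha .
\]
There are $J^{O(1)}$ patterns. By Markov's inequality and the Borel--Cantelli lemma, almost surely there are at most $2^{(1-\delta/2)\beta_J}$ bad pairs with largest rank $J$, for all large $J$. For these $J$, obtain $X_J$ by removing from $P_J$ the members of these pairs. For the other $J$, put $X_J=\emptyset$. Then (A) holds and $|X_J|\sim|P_J|$.

\emph{Proof of (B).} Let $S,S'$ be $k$-element subsets of $P_j$ with $|S\setminus S'|=m\geq1$. Consider a level $i\in I_j$ and a channel $c\geq1$, and write $p=p_{c,i}$. If the primes of rank $j$ are nonusers, the sums over $S$ and $S'$ agree in this channel with probability $\ll p^{-m}$, by Newton's identities. If they are users, then Newton's identities and the argument for \eqref{divide} bound the probability by
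\[
 \ll p^{-\min(m,h)}\cdot\beta_jp^{-(k-h)}\leq\beta_jp^{-m}.
\]
In channel $0$ the probability is $\ll\beta_j2^{-\mu_0e_i}$. Multiplying, we get
\[
 \Pr\big(v(S)=v(S')\big)\leq\beta_j^{O(1)}2^{-mn_j/k}.
\]
Put $G=2^{k\beta_j-n_j}$, so that $G\geq2^{\beta_j/4}$. For given $S$ and $m$, the expected number of $S'$ with $v(S')=v(S)$ is at most $\beta_j^{O(1)}G^{m/k}$.

Call $S$ \emph{typical} if at most $\beta_j^KG$ sets $S'$ have $v(S')=v(S)$, and at most $\beta_j^KG^{1-1/k}$ of these meet $S$. For a large constant $K$, each $S$ fails to be typical with probability at most $1/\beta_j$. Since $\sum1/\beta_j<\infty$, almost surely at least three quarters of the sets $S$ are typical for all large $j$. Then at least half of all sets $S$ are typical subsets of $X_j$.

The function $v$ takes $O(2^{n_j})$ values. So at least a quarter of all $S$ are typical subsets of $X_j$ whose value is shared by $\gg\beta_j^{-k}G$ typical subsets of $X_j$. Let $\Sigma_j$ be the set of these values. The first condition of typicality gives $|\Sigma_j|\geq\beta_j^{-O(1)}2^{n_j}$. The second lets us choose greedily, for each value, $\beta_j^{-O(1)}G^{1/k}\geq2^{\beta_j/(5k)}$ pairwise disjoint sets.
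\end{proof}

Fix the objects of Lemma \ref{vectors}. It remains to turn the vectors into integers.

\emph{The integers.} For each level $i$ fix a prime $q_i\in(2^{\sqrt{\beta_i}},2^{\sqrt{\beta_i}+1}]$. We use a mixed radix system whose digits are grouped by level, starting with $i_0$. Each digit has a \emph{unit} $Q$ and base $2khQ$. Level $i$ consists of $h$ \emph{tag digits} with unit $q_i$ and $D$ \emph{vector digits} with units $Q_{i,1},\ldots,Q_{i,D}$.

For each $i$ and $\tau\in\F_{q_i}^*$ we shall choose an integer vector $g_i(\tau)$ whose $l$th coordinate lies in $[0,(2k-1)Q_{i,l}]$. For $\pi\in X_j$, the digits of the integer $a(\pi)$ are as follows.
\begin{itemize}
\item At a level $i\in I_j$ the prime has a \emph{tag} $\tau\in\F_{q_i}^*$. Its $l$th tag digit is $(\tau^l\bmod q_i)+q_iy_l$ for some integer $0\leq y_l<2k$. Its vector digits are the coordinates of $v_i(\pi)+g_i(\tau)$.
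\item At the levels $i\leq j-L$, $i=j+1$ and $i=j+2$ the digits are \emph{free}: they may have any values in $[0,2kQ)$.
\item All higher digits are zero.
\end{itemize}
The tags, the numbers $y_l$ and the free digits together form the \emph{decoration} of $\pi$. The binary logarithm of the number of possible decorations is at most
\begin{equation}\label{decor}
 R\beta_{j-L}+R(\beta_{j+2}-\beta_j)+o(\beta_j)\leq5k\epsilon\beta_j .
\end{equation}

\emph{The $B_h$ property.} This holds for all choices of the $g_i$ and the decorations. Suppose that $\sum_{\pi\in U}a(\pi)=\sum_{\pi\in V}a(\pi)$ for some pair. Every digit of $a(\pi)$ is less than $2kQ$, so there are no carries and the equation holds digit by digit. At a visible level, each member either has a tag or has only zero digits. By Newton's identities $U$ and $V$ carry the same multiset of tags there. The terms $g_i(\tau)$ cancel, and so the sums of the $v_i(\pi)$ agree at every visible level. This contradicts (A). Hence the $a(\pi)$ are distinct positive integers and form a $B_h$ set.

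\emph{The basis property.} Let $N_j$ be the product of the bases at the levels up to $j$, and let $3N_j\leq n<3N_{j+1}$. Starting with the lowest digit, give each digit of level at most $j$ a \emph{target}
\[
 t\in[2kQ,2k(h+1)Q)
\]
such that the sum $n'$ of the targets times their place values is congruent to $n$ modulo $N_j$. This is possible because the length of the interval equals the base. We have $n'<3N_j$, so $0\leq n-n'<N_{j+2}$. Take the ordinary digits of $n-n'$ as the targets at levels $j+1$ and $j+2$. It suffices to find $k$ primes in $X_j$ whose digits add up to all the targets.

Any target can be met by $k$ free digits, since $k\geq h+2$. Consider a tag digit, and $k$ tags whose $l$th power sum is congruent to $t$ modulo $q_i$. The required sum of their numbers $y_l$ lies between $0$ and $2k(h+1)\leq k(2k-1)$, so this target can be met too.

By Lemma \ref{power}, at each level $i\in I_j$ there are $M\gg2^{\sqrt{\beta_{j-L}}}$ pairwise disjoint sets of $k$ tags with the required power sums. Call them $T_{i,1},\ldots,T_{i,M}$. Let $\mathbf t$ be the list of the targets of the vector digits at the levels in $I_j$. We want some $m\leq M$ to satisfy
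\begin{equation}\label{hit}
 \mathbf t-\Big(\sum_{\tau\in T_{i,m}}g_i(\tau)\Big)_{i\in I_j}\in\Sigma_j .
\end{equation}

Choose all $g_i(\tau)$ uniformly and independently. A coordinate $s$ of a vector in $\Sigma_j$ lies in $[0,kQ)$. Thus $t-s$ lies in $[0,k(2k-1)Q]$, at distance at least $kQ$ from both ends. A sum of $k$ independent uniform integers from $[0,(2k-1)Q]$ takes such a value with probability $\gg1/Q$. To see this, choose the first $k-1$ of them within $Q/k$ of $(t-s)/k$.

Therefore \eqref{hit} has probability $\gg|\Sigma_j|2^{-n_j}\geq\beta_j^{-O(1)}$, independently for different $m$. The probability that it fails for every $m$ is at most $\exp(-M\beta_j^{-O(1)})$. There are $2^{O(\beta_j)}$ values of $n$ for each $j$, so these probabilities have a finite sum. We can therefore fix the $g_i$ so that \eqref{hit} has a solution $m$ for every large $n$.

For such $n$ we have found $k$ decorations, with tag sets $T_{i,m}$, that meet all targets in the free digits and tag digits. By \eqref{hit} and (B), there are at least $2^{\beta_j/(5k)}$ pairwise disjoint $k$-element sets $S\subset X_j$, each of which satisfies $\sum_{\pi\in S}a(\pi)=n$ if its primes receive these decorations. Now decorate all primes uniformly and independently. By \eqref{decor}, the probability that none of these sets succeeds is at most
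\[
 \exp\big(-2^{\beta_j/(5k)-5k^2\epsilon\beta_j}\big).
\]
For $\epsilon<1/(50k^3)$ this is summable over $n$. So almost surely every large integer is a sum of $k$ of the numbers $a(\pi)$. \qed

\begin{rem}
Obtaining $B_h$ sets from discrete logarithms and unique factorization goes back to Bose and Chowla \cite{BC}. Writing logarithms of primes into digits and deleting bad primes is the method of Ruzsa \cite{Ruz} and Cilleruelo \cite{Cil1}, which Pilatte \cite{Pil} first applied to bases. Lemma \ref{power} is an additive analogue of a theorem of Katz \cite{Katz}. The random vectors $g_i(\tau)$ take the place of Sawin's theorem. We recall that masks of this kind have appeared in informal discussions of Pilatte's theorem. We have no reference for this, and claim no priority for the device.
\end{rem}

\section{Proof of Theorem 2}

For $h\leq10^5$ the result follows from Theorem 1 and, when $h=2$, from Pilatte's theorem that $k(2)\leq3$. Let $h>10^5$, and put
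\[
 k=\lfloor(2-10^{-5})h\rfloor,\qquad \delta=10^{-3}8^{-2h},\qquad\gamma=8/7.
\]
We apply Lemma 1 with $d=2$, $\mu_1=1/1500$, $\mu_2=1/5$, $\mu_0=1-\mu_1-\mu_2$ and
\begin{align*}
 \U_1(u)&=[u,8^{m+1}] &&(8^{m-1}<u\leq8^m,\ m\in\mathbb Z),\\
 \U_2(u)&=[u,\infty)\setminus(70\gamma^s,100\gamma^s] &&(\gamma^{s-1}<u\leq\gamma^s,\ s\in\mathbb Z).
\end{align*}
These choices give
\begin{equation}\label{numbers}
\begin{gathered}
 2h-R\leq2.25\cdot10^{-5}h,\qquad (1+\mu_0)/2\geq0.899,\\
 C_0\geq1.59h,\qquad C_1\geq6.6\cdot10^{-4}h\geq66,\qquad C_2=300C_1 .
\end{gathered}
\end{equation}

Consider a $\delta$-crowded configuration. It has a member $b_0$ with
\begin{equation}\label{middle}
 \alpha/70<b_0\leq0.7\alpha .
\end{equation}
Otherwise all $(0,u)$ with $\alpha/70<u\leq0.7\alpha$ would have the same users, and \eqref{crowd} would give $h\geq C_0(0.7-1/70)-\delta>h$.

We may take $z_0=z_2=0$ and $z_1=1/8$. Indeed, $\alpha$ uses $(0,u)$ for all $u\leq\alpha$, and it uses $(1,u)$ for $\alpha/8<u\leq\alpha$. Suppose that $\alpha$ does not use $(2,u)$, where $u\leq\alpha$ and $\gamma^{s-1}<u\leq\gamma^s$. Then $70\gamma^s<\alpha\leq100\gamma^s$. By \eqref{middle} we get $u<b_0\leq70\gamma^s$, so $b_0$ is a user.

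We now show that
\begin{equation}\label{deficit}
 \Delta\geq0.196\,C_1\alpha .
\end{equation}

\emph{Case 1: some member lies in $(\alpha/120,\alpha/80]$.} Write $W_m=(8^{m-1},8^m]$, and let this member lie in $W_m$. Then $\alpha/120<8^m<\alpha/10$. There are at most $2h$ members, so for some $r$ with $m-2h\leq r<m$ the interval $W_r$ contains no member while $W_{r+1}$ contains one. For every $u\in W_r$, the users of $(1,u)$ are exactly the members in $W_{r+1}$. By \eqref{crowd}, each of $U$ and $V$ contains at least
\[
 \frac{C_1(8^r-8^{r-1})-\delta\alpha}{8^{r+1}}\geq\frac{7C_1}{64}-0.015\geq0.109\,C_1
\]
of them. Each is smaller than $\alpha/10$, so $\Delta\geq2\cdot0.109\,C_1\cdot0.9\alpha$. This gives \eqref{deficit}.

\emph{Case 2: no member lies in $(\alpha/120,\alpha/80]$.} Choose $s$ with $100\gamma^{s-1}<\alpha\leq100\gamma^s$. Then
\[
 \alpha/120<\gamma^{s-1}<\gamma^s<\alpha/80,\qquad 0.7\alpha\leq70\gamma^s<0.8\alpha .
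\]
For every $u\in(\gamma^{s-1},\gamma^s]$, the users of $(2,u)$ are therefore exactly the members in $(\gamma^s,70\gamma^s]$, and $b_0$ is one of them. By \eqref{crowd}, each of $U$ and $V$ contains at least
\[
 \frac{C_2(\gamma^s-\gamma^{s-1})-\delta\alpha}{70\gamma^s}\geq\frac{C_2}{560}-2\delta\geq\frac{C_1}2
\]
of them. Hence $\Delta\geq0.2\,C_1\alpha$, and \eqref{deficit} holds again.

By \eqref{numbers} and \eqref{deficit}, the left side of \eqref{crit} is at most
\[
 2.25\cdot10^{-5}h+\frac{C_1}8-0.899\cdot0.196\,C_1\leq2.25\cdot10^{-5}h-0.05\,C_1<0 .
\]
Lemma 1 now shows that $k(h)\leq k$. \qed

\end{document}
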